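# Müger centralizers and the Drinfeld map without semisimplicity or finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burciu described the Müger centralizers of a semisimple quasitriangular Hopf algebra through the Drinfeld map and through conjugacy classes. We strengthen both descriptions and extend them to every braided tensor category of finite-dimensional modules over a Hopf algebra with bijective antipode, of any dimension and in any characteristic. The results follow from a categorical theorem that computes the radical of the monodromy pairing. We deduce Shimizu's non-degeneracy theorem for these infinite categories, and the double centralizer theorem for a finite subcategory of an arbitrary braided tensor category. A semisimple counterexample shows that the categorical theorem needs a hypothesis.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. Tensor categories are as in [EGNO]: objects have finite length, but the category need not be finite or semisimple. Tensor subcategories are full and closed under sums, subquotients, tensor products and duals. In a braided tensor category $\mathcal C$, put $\mu_{Y,V}=c_{V,Y}c_{Y,V}$. The centralizer $\mathcal D'$ of a tensor subcategory $\mathcal D$ consists of all $V$ with $\mu_{Y,V}=\mathrm{id}$ for every $Y\in\mathcal D$.

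### 1.1. Known results

Let $(A,R)$ be a semisimple quasitriangular Hopf algebra in characteristic zero, with Drinfeld map $\phi_R$, and let $L$ be a normal left coideal subalgebra. Burciu [B1, Theorems 1.1 and 1.2] proved
$$\operatorname{Rep}(A/\!/L)'=\operatorname{Rep}(A/\!/M),\qquad M=\phi_R\big((A/\!/L)^*\big).$$
He also proved that a simple module lies in this centralizer exactly when an associated conjugacy class lies in $L$.

The strongest related general results known to me are these.

- Burciu [B2] extended the formula to ribbon fusion categories. In such categories, the rows of the normalized $S$-matrix restricted to $\mathcal D$ separate the cosets of $\mathcal D'$ [DGNO, §3].
- Shimizu [Sh, Theorems 1.1 and 4.9] treated **finite** braided tensor categories, extending [Mü, DGNO]. He proved that $\mathcal D''=\mathcal D\vee\mathcal C'$. He also proved that $\mathcal C'=\mathrm{Vec}$ is equivalent both to non-degeneracy of Lyubashenko's pairing and to factorizability.
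- Hopf quotients correspond to normal coideal subalgebras for finite-dimensional Hopf algebras, by Skryabin [Sk]. Shimizu and Yadav [SY] proved this in finite braided tensor categories. Arreola and Gelaki [AG] computed the centralizers for doubles of finite group schemes.

All these results assume that the ambient category is finite. We remove this assumption.

### 1.2. Results for Hopf algebras

Let $A$ be any Hopf algebra with bijective antipode. Let $\mathcal C$ be a tensor subcategory of the category $\operatorname{Rep}(A)$ of finite-dimensional modules, equipped with **any** braiding. The braiding need not come from an element of $A\otimes A$. Thus the braided categories of weight modules over quantum groups are included, at generic $q$ or at roots of unity.

Let $C_V\subseteq A^*$ be the space of matrix coefficients of $V$. Put $\mathcal O(\mathcal D)=\sum_{V\in\mathcal D}C_V$ and $\mathcal O=\mathcal O(\mathcal C)$. A superscript $+$ denotes the kernel of the counit.

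The completion $\widehat A=\mathcal O^*$ is the algebra of natural endomorphisms $a=(a_V)$ of the forgetful functor. We give it the weak-$*$ topology. The monodromy $\mu$ is given by a bilinear form $Q$ on $\mathcal O$, and the **Drinfeld map** is
$$\phi:\mathcal O\to\widehat A,\qquad \phi(f)=Q(f,-).$$
The **left kernel** of $\mathcal D$ is
$$\operatorname{LKer}(\mathcal D)=\{a\in\widehat A: a_{V\otimes Y}=a_V\otimes \mathrm{id}_Y\text{ for all }V\in\mathcal C,\ Y\in\mathcal D\}.$$

A subspace of $\widehat A$ is a *left coideal* if it is stable under the operators $a\mapsto a\leftharpoonup f$, where $\langle a\leftharpoonup f,g\rangle=\langle a,fg\rangle$ for $f,g\in\mathcal O$. It is *normal* if it is stable under the left adjoint action of $A$. A **conjugacy class** is a minimal nonzero normal left coideal. In Burciu's setting $\widehat A=A$ and $\phi=\phi_R$, and these notions agree with his.

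**Theorem 1.** Let $\mathcal D\subseteq\mathcal C$ be a tensor subcategory.

1. The centralizer $\mathcal D'$ consists of the objects of $\mathcal C$ on which $\phi(\mathcal O(\mathcal D))$ acts through the counit, and
$$\operatorname{LKer}(\mathcal D')=\overline{\phi(\mathcal O(\mathcal D))}.$$
2. $\ker\phi=\mathcal O(\mathcal C')^+\mathcal O$. In particular, $\phi$ is injective if and only if $\mathcal C'=\mathrm{Vec}$.
3. The finite-dimensional normal left coideals in $\phi(\mathcal O)$ are exactly the spaces $\phi(C_W)$ with $W\in\mathcal C$. We have $\phi(C_W)\subseteq\phi(C_V)$ if and only if $W$ is a subquotient of $V\otimes N$ for some $N\in\mathcal C'$.
4. The conjugacy classes in $\phi(\mathcal O)$ are exactly the $\phi(C_V)$ with $V$ simple. An arbitrary object $W$ lies in $\mathcal D'$ if and only if $\phi(C_W)\subseteq\operatorname{LKer}(\mathcal D)$.
5. $\mathcal D''=\mathcal D\vee\mathcal C'$ if and only if $\phi(\mathcal O(\mathcal D))$ is closed in $\phi(\mathcal O)$.

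Part 1 contains [B1, Theorem 1.1], and part 4 is the general form of [B1, Theorem 1.2].

The closure in part 1 is necessary. Take $\mathbb Z$-graded complex vector spaces with braiding $q^{mn}$, where $q$ is not a root of unity, and let $\mathcal D$ be the evenly graded ones. Then $\mathcal D'=\mathrm{Vec}$, so $\operatorname{LKer}(\mathcal D')=\widehat A$.

### 1.3. Categorical results

Now let $\mathcal C$ be any braided tensor category. Let $F=\int^X X^*\otimes X\in\operatorname{Ind}\mathcal C$ be its coend, with Hopf pairing $\omega$. A tensor subcategory $\mathcal D$ gives a Hopf subalgebra $F_{\mathcal D}\subseteq F$, which acts on each object $V$ by monodromy (see §2). Put
$$\operatorname{Ann}(V)=\ker(F_{\mathcal D}\to V\otimes V^*),\qquad B_V=F_{\mathcal D}/\operatorname{Ann}(V)\subseteq V\otimes V^*.$$

A nonzero algebra $B$ in a tensor category is *prime* if products of nonzero ideals are nonzero. It is *absolutely flat* if $\otimes_B$ is exact in both variables. For tensor subcategories $\mathcal D,\mathcal E\subseteq\mathcal C$ we consider two hypotheses.

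- **(H1)** The lengths of the objects $B_V$, for $V\in\mathcal E$, are bounded.
- **(H2)** Every prime algebra in $\mathcal E$ is absolutely flat.

Hypothesis (H1) holds if either $\mathcal D$ or $\mathcal E$ is finite. Hypothesis (H2) holds for finite tensor categories and for all the categories of §1.2. Both assertions are proved in Lemma 6.

**Theorem 2.** Assume (H1) or (H2), and put $\mathcal N=\mathcal E\cap\mathcal D'$.

1. The right radical of $\omega:F_{\mathcal D}\otimes F_{\mathcal E}\to\mathbf 1$ is $F_{\mathcal N}^+F_{\mathcal E}$.
2. For $V,W\in\mathcal E$, we have $\operatorname{Ann}(V)\subseteq\operatorname{Ann}(W)$ if and only if $W$ is a subquotient of $V\otimes N$ for some $N\in\mathcal N$.
3. Under (H2), $\operatorname{Ann}(V)$ is a maximal ideal for every simple $V\in\mathcal E$.

The case $V=\mathbf 1$ of part 2 is the formula for the centralizer. The general case describes all its cosets.

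**Theorem 3.** If $\mathcal D$ is a finite tensor subcategory of an **arbitrary** braided tensor category $\mathcal C$, then $\mathcal D''=\mathcal D\vee\mathcal C'$. More generally, this holds whenever $(\mathcal D,\mathcal C)$ satisfies (H1). In particular it holds for every tensor subcategory of $\operatorname{Rep}(A)$, for every quasitriangular Hopf algebra $(A,R)$ with $R\in A\otimes A$.

**Theorem 4.** Let $\mathcal C$ be a braided tensor category satisfying (H2).

(a) The following are equivalent:

- (i) $\mathcal C'=\mathrm{Vec}$;
- (ii) both radicals of $\omega$ vanish;
- (iii) the canonical functor $\mathcal C\boxtimes\mathcal C^{\rm rev}\to Z(\mathcal C)$ is an equivalence onto a tensor subcategory.

(b) Suppose that $\mathcal C$ is semisimple and ribbon. Write $s_{YV}=\operatorname{tr}\mu_{Y,V}$ and $d_V=\dim V$. Let $V,W$ be simple and let $\mathcal D$ be a tensor subcategory. Then $s_{YV}/d_V=s_{YW}/d_W$ for all $Y\in\mathcal D$ if and only if $W$ is a summand of $V\otimes N$ for some $N\in\mathcal D'$.

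**Theorem 5.** There is a semisimple ribbon category $\mathcal C$ over $\mathbb C$ with a simple object $V\notin\mathcal C'$ such that $s_{YV}=d_Yd_V$ for all $Y$. The conclusions of Theorems 2(1), 2(2) and 4(b) all fail for $\mathcal D=\mathcal E=\mathcal C$.

**What is new.** For finite $\mathcal C$, Theorems 3 and 4 are due to [Sh] and [DGNO], and Theorem 1(1)–(2) can be deduced from [Sk]. I claim no novelty for those cases. The new content is Theorems 1–4 for infinite categories, together with Theorem 5.

As in [Sh], we compare two copies of a category inside a relative Drinfeld center. Frobenius–Perron dimensions of categories are no longer available, and Proposition 7 replaces them. That proposition is modelled on the exactness of induction from a normal subgroup of an affine group scheme (compare [T]). Its proof under (H1) is inspired by the integral arguments for finite-dimensional normal Hopf subalgebras (compare [Sc]).

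## 2. Preliminaries

We write $X$ for $\mathrm{id}_X$. The left dual $X^*$ has evaluation $\mathrm{ev}_X:X^*\otimes X\to\mathbf 1$, and ${}^*X$ is the right dual.

The ind-completion of a tensor category is a Grothendieck category with biexact tensor product. An ind-object $I$ is injective if and only if $\operatorname{Hom}(-,I)$ is exact on objects of finite length. Hence tensoring with an object of finite length preserves injectivity.

### 2.1. The coend

The following constructions are due to Lyubashenko and Majid [L, Ma]. We use the conventions of [Sh, §3], whose formulas apply unchanged in $\operatorname{Ind}\mathcal C$.

Let $i_X:X^*\otimes X\to F$ be the universal dinatural family, and let $C_X$ be the image of $i_X$. The coend is a Hopf algebra with counit $\varepsilon i_X=\mathrm{ev}_X$, coproduct $\Delta i_X=(i_X\otimes i_X)(X^*\otimes\mathrm{coev}_X\otimes X)$, unit $u=i_{\mathbf 1}$, and product
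$$m(i_X\otimes i_Y)=i_{X\otimes Y}(c_{X^*\otimes X,Y^*}\otimes Y).\tag{2.1}$$
Every $V\in\mathcal C$ is a left $F$-module. The action $\lambda_V$ and the pairing $\omega$ are given by
$$\lambda_V(i_Y\otimes V)=(\mathrm{ev}_Y\otimes V)(Y^*\otimes\mu_{Y,V}),\qquad
\omega(F\otimes i_X)=\mathrm{ev}_X(\lambda_{X^*}\otimes X).\tag{2.2}$$
One of the Hopf pairing identities is
$$\omega(F\otimes m)=\omega(F\otimes\omega\otimes F)(\Delta\otimes F\otimes F).\tag{2.3}$$

The directed union $F_{\mathcal D}=\bigcup_{Y\in\mathcal D}C_Y$ is the coend of $\mathcal D$, and it equals $\mathbf 1$ only if $\mathcal D=\mathrm{Vec}$. To see this, write the abelian category $\mathcal C$ as comodules over a coalgebra. Then $\mathcal D$ corresponds to a subcoalgebra, and the coends are the images of the regular bicomodules under an exact faithful functor.

### 2.2. The relative center

Fix $\mathcal D$ and $\mathcal E$, and put $\mathcal N=\mathcal E\cap\mathcal D'$. Let $\mathcal Z$ be the tensor category of objects $M\in\mathcal E$ equipped with a half-braiding $\sigma_Y:Y\otimes M\to M\otimes Y$ for $Y\in\mathcal D$.

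Replacing $\mu_{Y,M}$ by $c_{M,Y}\sigma_Y$ in (2.2) gives the standard identification of $\mathcal Z$ with the category of left $F_{\mathcal D}$-modules in $\mathcal E$. Under it, the half-braiding axiom becomes associativity of the action (compare [Sh, §3]).

There are two exact, fully faithful tensor functors $\mathcal E\to\mathcal Z$:
$$\alpha V=(V,c_{-,V}),\qquad \tau X=(X,c_{X,-}^{-1}).$$
They have the following properties.

- **(Z1)** $F_{\mathcal D}$ acts on $\alpha V$ by $\lambda_V$, and on $M\otimes\tau X$ through the first factor. This follows from the hexagon axiom.
- **(Z2)** $c_{X,M}:\tau X\otimes M\to M\otimes\tau X$ is an isomorphism in $\mathcal Z$. This is naturality of $c_{X,-}$ with respect to $\sigma_Y$.
- **(Z3)** A morphism $U\to X$ of $\mathcal E$ is a morphism $\alpha U\to\tau X$ if and only if its image lies in $\mathcal N$. The same holds for $\tau U\to\alpha X$. Indeed, $\alpha N=\tau N$ exactly when $N\in\mathcal N$.

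Call the objects $\alpha V\otimes\tau X$ **standard**. By (Z2), they are closed under tensor products and duals, up to isomorphism. A finite sum of standard objects is a summand of a standard object. So their subquotients form a tensor subcategory $\mathcal S\subseteq\mathcal Z$.

Let $\mathcal S_V\subseteq\mathcal Z$ be the category of $B_V$-modules. We have $B_V\subseteq\alpha V\otimes\tau V^*$, and each $B_V$-module $M$ is a quotient of $B_V\otimes\tau M$. Therefore
$$\mathcal S_V=\{\text{subquotients of }\alpha V\otimes\tau X\ :\ X\in\mathcal E\}.\tag{2.4}$$

### 2.3. The hypotheses

**Lemma 6.**

1. (H1) holds if $\mathcal D$ or $\mathcal E$ is finite, or if $\mathcal C\subseteq\operatorname{Rep}(A)$ is braided by an element $R\in A\otimes A$.
2. (H2) holds if $\mathcal E$ is finite, or is a tensor subcategory of $\operatorname{Rep}(A)$ for a Hopf algebra $A$ with bijective antipode.

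*Proof.* (1) If $\mathcal D$ has a projective generator $Y$, then $F_{\mathcal D}=C_Y$ has finite length. If $\mathcal E$ has a projective generator $P$, every $B_V$ is a quotient of $B_P$. In the last case, $\dim B_V$ is at most the rank of the tensor $R_{21}R$.

(2) A prime algebra has no nonzero nilpotent ideals. In a finite tensor category such an algebra is exact, equivalently absolutely flat, by [CSZ, Theorem 7.1].

For the second case, recall that a ring is *weakly finite* if $xy=1$ implies $yx=1$ for square matrices over it. We use the following result of Skryabin [Sk, Proposition 3.7 and Theorem 4.2].

> Let $H$ be a weakly finite Hopf algebra and $B$ a finite-dimensional $H$-comodule algebra. Suppose that some maximal ideal of $B$ contains no nonzero $H$-costable ideal. Then $B$ is $H$-simple, and every left or right $(H,B)$-Hopf module is projective over $B$.

The category $\mathcal E$ consists of the finite-dimensional comodules over $H=\mathcal O(\mathcal E)\subseteq A^*$. This algebra embeds in the product of the finite-dimensional algebras $K^*$, where $K$ runs over the finite-dimensional subcoalgebras of $A$. So $H$ is weakly finite.

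Let $B$ be a prime algebra in $\mathcal E$. Some product of maximal ideals of its underlying finite-dimensional algebra is zero. By primeness, one of these maximal ideals contains no nonzero costable ideal. Skryabin's result now shows that $\otimes_B$ is biexact. ∎

## 3. The exactness theorem

Fix an injective object $J\in\operatorname{Ind}\mathcal E$ containing every simple object. Let $\Gamma$ be right adjoint to $\alpha:\operatorname{Ind}\mathcal E\to\operatorname{Ind}\mathcal S$. Define a left exact functor
$$G:\mathcal S\to\operatorname{Ind}\mathcal E,\qquad G(M)=\Gamma(M\otimes\tau J).$$
Thus $\operatorname{Hom}(U,G(M))=\operatorname{Hom}(\alpha U,M\otimes\tau J)$ for $U\in\mathcal E$. Moving $V$ across this adjunction by duality gives
$$G(\alpha V\otimes M)\cong V\otimes G(M),\quad\text{naturally in }V\text{ and }M.\tag{3.1}$$
By (Z3), $G(\tau X)$ is the largest subobject of $X\otimes J$ lying in $\operatorname{Ind}\mathcal N$. In particular,
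$$G(\tau X)\in\operatorname{Ind}\mathcal N,\qquad \mathbf 1\subseteq G(\mathbf 1).\tag{3.2}$$

**Proposition 7.** Assume (H1) or (H2). Then $G$ is exact, and every object of $\mathcal S$ is a quotient of a standard object. Under (H2), the algebra $B_V$ is simple for every simple $V\in\mathcal E$.

### Proof under (H2)

**Step 1: simple objects.** Let $V$ be simple and put $B=B_V$. Every nonzero ideal $I\subseteq B$ satisfies $IV=V$. Hence $B$ is prime, and so absolutely flat.

For a right $B$-module $T$, flatness turns the inclusion $B\subseteq V\otimes V^*$ into an inclusion $T\subseteq(T\otimes_BV)\otimes V^*$. So
$$T\ne0\ \Longrightarrow\ T\otimes_BV\ne0.\tag{3.3}$$
If $I$ is a nonzero ideal, then $(B/I)\otimes_BV=V/IV=0$, so $I=B$. Thus $B$ is simple.

For $U\in\mathcal E$, put $\overline U=\alpha U/(\operatorname{Ann}(V)\cdot\alpha U)$. For $M\in\mathcal S_V$, regard $M^*$ as a right $B$-module. Then
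$$\operatorname{Hom}(U,G(M))=\operatorname{Hom}_B(\overline U,M\otimes J)=\operatorname{Hom}(M^*\otimes_B\overline U,J).$$
The last expression is exact in $M$. Hence $G$ is exact on $\mathcal S_V$. Taking $U=V$ and using (3.3), we also get $G(M)\ne0$ for $0\ne M\in\mathcal S_V$.

By (2.4) and the Jordan–Hölder theorem, every simple object of $\mathcal S$ lies in $\mathcal S_V$ for some simple $V$. Since $G$ is left exact, $G(M)\ne0$ for every nonzero $M\in\mathcal S$.

**Step 2: exactness.** Call $M\in\mathcal S$ *good* if $G(M)\to G(\overline M)$ is an epimorphism for every quotient $\overline M$ of $M$.

Quotients of good objects are clearly good. Subobjects of good objects are good as well. Indeed, for $M_0\subseteq M_1\subseteq M$, left exactness makes $G(M_1)\to G(M_1/M_0)$ a pullback of $G(M)\to G(M/M_0)$.

Next, let $0\to M_1\to M\to M_2\to0$ be exact, with $M_1,M_2$ good and $G(M)\to G(M_2)$ an epimorphism. We claim that $M$ is good. Given a quotient $\overline M$, let $\overline M_1$ be the image of $M_1$ and put $\overline M_2=\overline M/\overline M_1$. The diagram
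$$\begin{array}{ccccccccc}
0&\to&G(M_1)&\to&G(M)&\to&G(M_2)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&G(\overline M_1)&\to&G(\overline M)&\to&G(\overline M_2)
\end{array}$$
has exact rows, and its outer vertical arrows are epimorphisms. So the middle one is an epimorphism, which proves the claim.

By Step 1, $\alpha V\otimes\tau X$ is good when $V$ is simple. By (3.1), the functor $V\mapsto G(\alpha V\otimes\tau X)$ is exact. Induction on the length of $V$ now shows that every standard object is good. So all objects of $\mathcal S$ are good, and $G$ is exact.

**Step 3: quotients.** For $M\in\mathcal S$, let $M_0$ be the sum of the images of all morphisms from standard objects to $M$. Since $M$ has finite length, $M_0$ is a quotient of one standard object.

Any morphism $\alpha U\to M\otimes\tau J$ factors through $M\otimes\tau X$ for some $X\subseteq J$ of finite length. Its mate $\alpha U\otimes\tau({}^*X)\to M$ lands in $M_0$, so the original morphism lands in $M_0\otimes\tau J$. Hence $G(M_0)=G(M)$. Step 2 gives $G(M/M_0)=0$, and Step 1 gives $M=M_0$. ∎

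### Proof under (H1)

**Step 1: quotients.** Choose $V\in\mathcal E$ such that $B=B_V$ has maximal length. Since $\operatorname{Ann}(V\oplus W)=\operatorname{Ann}(V)\cap\operatorname{Ann}(W)$, maximality gives $\operatorname{Ann}(V)\subseteq\operatorname{Ann}(W)$ for all $W\in\mathcal E$. Thus $\mathcal S=\mathcal S_V$.

Taking tensor products and duals in $\mathcal S$, we have naturally in $M,M'\in\mathcal S$
$$\operatorname{Hom}_{\mathcal S}(B\otimes M,M')=\operatorname{Hom}_{\mathcal S}(B,M'\otimes M^*)=\operatorname{Hom}_{\mathcal E}(\mathbf 1,M'\otimes M^*)=\operatorname{Hom}_{\mathcal E}(M,M').\tag{3.4}$$
The right side depends only on the underlying object of $M$. By Yoneda's lemma, $B\otimes M\cong B\otimes\tau M$. Call such objects *free*.

Every $M$ embeds in the free object $B\otimes B^*\otimes M$. Every free object embeds in a standard one, because $B\subseteq\alpha V\otimes\tau V^*$. By duality, every object of $\mathcal S$ is a quotient of a standard object.

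**Step 2: $G(P\otimes-)$ is exact for free $P$.** By (3.4),
$$\operatorname{Hom}(M,{}^*B\otimes\tau J)=\operatorname{Hom}(B\otimes M,\tau J)=\operatorname{Hom}_{\operatorname{Ind}\mathcal E}(M,J).$$
So ${}^*B\otimes\tau J$ is injective in $\operatorname{Ind}\mathcal S$.

The object $B$ is a retract of $B\otimes{}^*B\otimes B$. By (Z2), $B\otimes M\otimes\tau J$ is then a retract of $B\otimes({}^*B\otimes\tau J)\otimes B\otimes M$, and so it is injective. Hence $P\otimes-\otimes\tau J$ takes short exact sequences to split ones.

**Step 3: a factorization.** By Step 1 there is a nonzero morphism from $\mathbf 1$ to a standard object that factors through a free object. Its mate is a nonzero morphism $\tau X_0\to\alpha U_0$ that also factors through a free object. By (Z3), its image is a nonzero $N\in\mathcal N$.

Tensor this morphism on the right with $\tau N^*=\alpha N^*$, and restrict it to the preimage of $\mathbf 1\subseteq N\otimes N^*$. We obtain a composite
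$$\tau X\twoheadrightarrow\mathbf 1\hookrightarrow\alpha U$$
that factors through a free object $P$.

**Step 4: exactness.** Given an epimorphism $M\to M'$ in $\mathcal S$, define a functor of $T\in\mathcal S$ by
$$K(T)=\operatorname{coker}\big(G(T\otimes M)\to G(T\otimes M')\big).$$
Step 2 gives $K(P)=0$. So the composite $K(\tau X)\to K(\mathbf 1)\to K(\alpha U)$ is zero.

By (3.1), the second arrow is the monomorphism $K(\mathbf 1)\to U\otimes K(\mathbf 1)$.

The epimorphism $X\otimes J\to J$ has injective kernel, so it splits. By (Z2), $\tau X\otimes M\otimes\tau J\to M\otimes\tau J$ then splits naturally in $M$. So the first arrow is an epimorphism.

It follows that $K(\mathbf 1)=0$, and $G$ is exact. ∎

## 4. Proof of Theorem 2

Part 3 is contained in Proposition 7.

**Part 2.** For $N\in\mathcal N$, the ideal $\operatorname{Ann}(V)$ kills $\alpha(V\otimes N)=\alpha V\otimes\tau N$ and all its subquotients.

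Conversely, suppose that $\operatorname{Ann}(V)\subseteq\operatorname{Ann}(W)$. By (2.4), $\alpha W$ is a subquotient of some $\alpha V\otimes\tau X$. Apply the exact functor $G$. By (3.1), $W\otimes G(\mathbf 1)$ is a subquotient of $V\otimes G(\tau X)$. By (3.2), so is $W$. Since $W$ has finite length, we may replace $G(\tau X)$ by a subobject of finite length, which lies in $\mathcal N$.

For part 1 we need a lemma. Put $\mathfrak I=F^+_{\mathcal N}F_{\mathcal E}$.

**Lemma 8.** Assume (H1) or (H2). Let $T\in\mathcal E$, and let $M$ be a submodule of $\alpha T^*\otimes\tau T$. Then there is $W\in\mathcal E$ with $i_T(M)+\mathfrak I=C_W+\mathfrak I$.

*Proof.* By Proposition 7, $M$ is the image of a morphism $h:\alpha U\otimes\tau X\to\alpha T^*\otimes\tau T$. Its mate $\alpha(T^{**}\otimes U)\to\tau(T\otimes X^*)$ factors through some $N\in\mathcal N$, by (Z3). Thus
$$h=(T^*\otimes g)(f\otimes X),\qquad f:U\to T^*\otimes N,\quad g:N\otimes X\to T.$$
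Dinaturality gives $i_Th=i_{N\otimes X}(p\otimes X)$, where
$$p=(g^*\otimes N)f:U\to X^*\otimes N^*\otimes N.$$

The morphism $i_N-u\,\mathrm{ev}_N$ takes values in $F_{\mathcal N}^+$. So (2.1) gives
$$i_{N\otimes X}\equiv i_X(X^*\otimes\mathrm{ev}_N\otimes X)\pmod{\mathfrak I}.$$
Therefore $i_Th\equiv i_X(q\otimes X)$ modulo $\mathfrak I$, where $q=(X^*\otimes\mathrm{ev}_N)p:U\to X^*$.

The image of $q$ is $W^*$ for a quotient $\pi:X\to W$. Finally, $i_X(\pi^*\otimes X)=i_W(W^*\otimes\pi)$ has image $C_W$. ∎

**Part 1.** Let $\mathfrak R\subseteq F_{\mathcal E}$ be the right radical. It contains $F_{\mathcal N}^+$ by (2.2), and hence contains $\mathfrak I$ by (2.3). This inclusion needs no hypothesis.

For $T\in\mathcal E$, formula (2.2) shows that $M=i_T^{-1}(\mathfrak R)$ is the largest submodule of $\alpha T^*\otimes\tau T$ contained in $\ker\mathrm{ev}_T$. Choose $W$ as in Lemma 8. The counit vanishes on $i_T(M)+\mathfrak I$, so $\mathrm{ev}_W=0$ and $W=0$. Thus $\mathfrak R\cap C_T=i_T(M)\subseteq\mathfrak I$. Taking the union over $T$ gives $\mathfrak R=\mathfrak I$. ∎

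We also need the mirror image of parts 2 and 3. Let $B(Y,V)$ be the image of the action morphism $Y^*\otimes Y\to F\to V\otimes V^*$.

**Corollary 9.** Suppose that $(\mathcal D,\mathcal E)$ satisfies (H1), or that $\mathcal D$ satisfies (H2). For $Y,Z\in\mathcal D$, the following are equivalent:

- $B(Z,V)\subseteq B(Y,V)$ for all $V\in\mathcal E$;
- $Z$ is a subquotient of $Y\otimes N$ for some $N\in\mathcal D\cap\mathcal E'$.

If $\mathcal D$ satisfies (H2), $Y$ is simple and $Z\ne0$, then these conditions force all the inclusions to be equalities.

*Proof.* Reverse the tensor product of $\mathcal C$ and use the braiding $c'_{X,Y}=c_{Y,X}$. Centralizers and (H2) are unchanged.

The right dual of $Y^*\otimes Y\to V\otimes V^*$ is a morphism $V\otimes{}^*V\to{}^*Y\otimes Y$. It is the action morphism of the new category with $Y$ and $V$ interchanged, since both are mates of $\mu_{Y,V}$. Duality preserves the lengths of images, and turns inclusions of images into reverse inclusions of kernels.

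Hypothesis (H1) says that the lengths of all the $B(Y,V)$ are bounded, so it passes to the pair $(\mathcal E,\mathcal D)$ in the new category. Apply Theorem 2(2)–(3) to that pair. ∎

## 5. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** By Lemma 6 it suffices to treat the case where $(\mathcal D,\mathcal C)$ satisfies (H1). The inclusion $\mathcal D\vee\mathcal C'\subseteq\mathcal D''$ is clear.

The right radical of $\omega$ on $F_{\mathcal D''}\otimes F$ contains $F_{\mathcal D'}^+F$. By Theorem 2(1), the latter is the right radical on $F_{\mathcal D}\otimes F$. Since $\mathcal D\subseteq\mathcal D''$, the two radicals coincide.

By (2.2), their preimages in $V\otimes{}^*V$ are the orthogonal complements of the images of $F_{\mathcal D''}$ and $F_{\mathcal D}$ in $V\otimes V^*$. So both images equal $B_V$. In particular, $(\mathcal D'',\mathcal C)$ satisfies (H1).

Choose $V_0$ with $B_{V_0}$ of maximal length, and $Y\in\mathcal D$ with $B(Y,V_0)=B_{V_0}$. Then $F_{\mathcal D}=C_Y+\operatorname{Ann}(V_0)$, and $\operatorname{Ann}(V_0)\subseteq\operatorname{Ann}(V)$ for all $V$. Hence, for $Z\in\mathcal D''$,
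$$B(Z,V)\subseteq B_V=B(Y,V)\qquad\text{for all }V\in\mathcal C.$$
By Corollary 9 for $(\mathcal D'',\mathcal C)$, the object $Z$ is a subquotient of $Y\otimes N$ with $N\in\mathcal C'$. ∎

**Proof of Theorem 4(a).** Take $\mathcal D=\mathcal E=\mathcal C$. By Theorem 2(1), the right radical is $F_{\mathcal C'}^+F$. It vanishes exactly when $\mathcal C'=\mathrm{Vec}$. Reversing the tensor product gives the same statement for the left radical. Thus (i) and (ii) are equivalent.

Here $\mathcal Z$ is the Drinfeld center. Up to the order of the factors, the functor in (iii) is the exact functor $V\boxtimes X\mapsto\alpha V\otimes\tau X$.

Assume (i). Then (Z3) gives
$$\operatorname{Hom}(\alpha U,\tau X)=\operatorname{Hom}(U,\mathbf 1)\otimes\operatorname{Hom}(\mathbf 1,X).$$
By rigidity, the functor is fully faithful on the objects $V\boxtimes X$. Every object of the Deligne product is both a quotient and a subobject of such objects. Presentations and copresentations then show that the functor is fully faithful.

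By Proposition 7, every object of $\mathcal S$ is the cokernel of a morphism between standard objects. So the essential image is $\mathcal S$, which proves (iii).

Conversely, (iii) gives $N\boxtimes\mathbf 1\cong\mathbf 1\boxtimes N$ for $N\in\mathcal C'$. This forces $N\in\mathrm{Vec}$. ∎

**Proof of Theorem 4(b).** We have $F_{\mathcal D}=\bigoplus Y^*\otimes Y$, summed over the simple $Y\in\mathcal D$. The space $\operatorname{Hom}(\mathbf 1,F_{\mathcal D})$ is spanned by the pivotal coevaluations $\chi_Y$. The element $\chi_Y$ acts on a simple object $V$ by the scalar $s_{YV}/d_V$.

By Theorem 2(2)–(3), $W$ is a summand of some $V\otimes N$ with $N\in\mathcal D'$ exactly when $\operatorname{Ann}(V)=\operatorname{Ann}(W)$. In that case $\chi_Y-(s_{YV}/d_V)u$ kills $W$, so the scalars agree.

Otherwise the two ideals are distinct and maximal, so their sum is $F_{\mathcal D}$. By semisimplicity, $u=x+y$ with $x:\mathbf 1\to\operatorname{Ann}(V)$ and $y:\mathbf 1\to\operatorname{Ann}(W)$. Then $x$ acts by $0$ on $V$ and by $1$ on $W$. So the scalars differ for some $Y$. ∎

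## 6. Proof of Theorem 1

By Lemma 6, $\mathcal C$ satisfies (H2).

Tannaka reconstruction identifies $F$ with $\mathcal O$ as a coalgebra: $i_X(\xi\otimes x)$ is the coefficient $a\mapsto\xi(ax)$. Then $F_{\mathcal D}=\mathcal O(\mathcal D)$, and the two meanings of $C_X$ agree.

By (2.2), an element $f\in F$ acts on $V$ as $\phi(f)_V$. Hence $\phi:F\to\widehat A$ is $A$-linear for the adjoint action on $\widehat A$. Moreover,
$$\omega(f,g)=Q(f,Sg),\qquad Q(Sg,Sf)=Q(f,g).\tag{6.1}$$
The first identity is (2.2). The second expresses $\mu_{X,Y}^*=\mu_{Y^*,X^*}$.

For every subobject $K\subseteq F$, formula (2.1) and naturality of the braiding give
$$m(K\otimes F)=K\mathcal O,\tag{6.2}$$
where the right side uses the ordinary product of $\mathcal O$.

**Part 1.** The first assertion follows directly from (2.2). By Theorem 2(1), (6.1) and (6.2),
$$\phi(\mathcal O(\mathcal D))^\perp=S\big(\mathcal O(\mathcal D')^+\mathcal O\big)=\mathcal O\,\mathcal O(\mathcal D')^+.\tag{6.3}$$
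Take annihilators in $\widehat A$. The left side gives the closure of $\phi(\mathcal O(\mathcal D))$. The right side gives the elements $a$ such that $\langle a,fg\rangle=\langle a,f\rangle\varepsilon(g)$ for all $f\in\mathcal O$ and $g\in\mathcal O(\mathcal D')$. This is $\operatorname{LKer}(\mathcal D')$.

**Part 2.** Apply (6.3) with $\mathcal D=\mathcal C$ to $A^{\rm cop}$ and the braiding used in the proof of Corollary 9. This reverses the product of $\mathcal O$ and interchanges the arguments of $Q$. The result is $\ker\phi=\mathcal O(\mathcal C')^+\mathcal O$.

**Part 3.** Every finite-dimensional subspace of $\widehat A$ acts faithfully on some object. So $\phi(C_W)\subseteq\phi(C_V)$ if and only if $B(W,X)\subseteq B(V,X)$ for all $X$. The inclusion criterion is therefore Corollary 9.

Now let $K\subseteq F$ be a subobject such that $L=\phi(K)$ is finite-dimensional. The space $L$ is normal. We claim that
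$$L\text{ is a left coideal}\iff\phi(f_1)\otimes\phi(f_2)\in\widehat A\otimes L\quad\text{for all }f\in K.\tag{6.4}$$
This is a form of Majid's transmutation; compare [LZ].

To prove it, let $\mathfrak a=\{a\in F:\omega(K,a)=0\}=S^{-1}(L^\perp)$. This is a subobject of $F$. The space $L$ is a left coideal exactly when $L^\perp$ is a left ideal of $\mathcal O$, that is, when $\mathfrak a\mathcal O\subseteq\mathfrak a$. By (6.2) and (2.3), this means that
$$\omega(f_1,b)\,\omega(f_2,a)=0\qquad(f\in K,\ a\in\mathfrak a,\ b\in F).$$
Since $L^{\perp\perp}=L$, this is the right side of (6.4).

Taking $K=C_W$ shows that $\phi(C_W)$ is a normal left coideal.

Conversely, let $L\subseteq\phi(\mathcal O)$ be a finite-dimensional normal left coideal. Choose $T$ with $L\subseteq\phi(C_T)$, and put $M=(\phi i_T)^{-1}(L)$. Use §2.2 with both subcategories equal to $\mathcal C$. By (6.1), $i_T$ carries the action of $b\in F$ on $\alpha T^*\otimes\tau T$ to the operator
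$$f\mapsto\omega(b,f_1)f_2=\langle\phi(f_1),S^{-1}b\rangle f_2.$$
So (6.4), with $K=\phi^{-1}(L)$, shows that $M$ is a submodule.

Lemma 8 gives $i_T(M)+\mathfrak I=C_W+\mathfrak I$ for some $W$. Here $\mathfrak I=\ker\phi$, by part 2 and (6.2). Applying $\phi$ gives $L=\phi(C_W)$.

**Part 4.** We have $\phi(C_V)\ne0$ for $V\ne0$, because $\langle\phi(f),1\rangle=\varepsilon(f)$. If $V$ is simple, part 3 and the last assertion of Corollary 9 show that $\phi(C_V)$ is minimal.

Conversely, a conjugacy class in $\phi(\mathcal O)$ meets some $\phi(C_T)$ nontrivially. By minimality it is contained in $\phi(C_T)$, so it equals $\phi(C_W)$ for some $W\ne0$. By minimality again, it equals $\phi(C_V)$ for any simple $V\subseteq W$.

The inclusion $\phi(C_W)\subseteq\operatorname{LKer}(\mathcal D)$ says that $\mu_{W,X\otimes Y}=\mu_{W,X}\otimes Y$ for all $X\in\mathcal C$ and $Y\in\mathcal D$. This holds for $W\in\mathcal D'$ by the hexagon axioms. The converse follows by taking $X=\mathbf 1$.

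**Part 5.** By parts 1 and 3, $\operatorname{LKer}(\mathcal D')$ is the closure of a normal left coideal. It is therefore a normal left coideal, since the defining operators are continuous. Its intersection with each $\phi(C_T)$ has the form $\phi(C_W)$. Part 4 now gives
$$\phi(\mathcal O(\mathcal D''))=\operatorname{LKer}(\mathcal D')\cap\phi(\mathcal O)=\overline{\phi(\mathcal O(\mathcal D))}\cap\phi(\mathcal O).$$
By part 3, $\phi(C_W)\subseteq\phi(\mathcal O(\mathcal D))$ exactly when $W\in\mathcal D\vee\mathcal C'$. So the displayed space equals $\phi(\mathcal O(\mathcal D))$ if and only if $\mathcal D''=\mathcal D\vee\mathcal C'$. ∎

## 7. Proof of Theorem 5

We use the Delannoy category of Harman, Snowden and Snyder [HSS, §§1–2]. Let $\mathbb G=\operatorname{Aut}(\mathbb R,<)$, and consider the following category.

- Objects are finite disjoint unions of the $\mathbb G$-sets $\mathbb R^{(n)}=\{x_1<\dots<x_n\}$.
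- Morphisms $X\to Y$ are $\mathbb G$-invariant functions $Y\times X\to\mathbb C$.
- Composition is integration against the compactly supported Euler characteristic $\chi_c$.
- The tensor product is the cartesian product.

This category is rigid and symmetric, with trace $\operatorname{tr}a=\int a(x,x)\,d\chi_c$. Its Karoubi envelope is a semisimple tensor category. In particular, nilpotent endomorphisms have trace zero.

**Construction.** Let $\Lambda$ be the free abelian group on symbols $e_x,f_x$ for $x\in\mathbb R$, with its natural $\mathbb G$-action. Define a $\mathbb G$-invariant bicharacter $b$ by
$$b(e_x,f_y)=-1\quad\text{if }x\le y,$$
with value $1$ on all other pairs of basis elements.

Consider pairs $(X,\deg)$, with $X$ as above and $\deg:X\to\Lambda$ equivariant. Morphisms are the invariant functions supported on $\{\deg y=\deg x\}$. Degrees add under tensor products and change sign under duality. The flip multiplied by $b(\deg x,\deg y)$ is a braiding. Multiplication by $b(\deg x,\deg x)$ is a ribbon twist, for which the trace is the one above. Let $\mathcal C$ be the Karoubi envelope of this category.

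**Semisimplicity.** The algebra $\operatorname{End}(X,\deg)$ has a finite basis consisting of the indicator functions $1_O$ of the orbits $O\subseteq\{\deg x=\deg x'\}$. This set of orbits is closed under transposition, and
$$\operatorname{tr}(1_O\circ1_{O'}^{\,t})=\delta_{O,O'}\chi_c(O)=\pm\delta_{O,O'}.$$
So the trace form is non-degenerate. Since nilpotent elements have trace zero, the Jacobson radical vanishes. All these endomorphism algebras are therefore semisimple, and $\mathcal C$ is a semisimple ribbon tensor category.

**The object $V$.** Let $V=(\mathbb R,\ x\mapsto e_x)$. Its endomorphisms are supported on the diagonal, so it is simple. Its dimension is $d_V=\chi_c(\mathbb R)=-1$.

The monodromy of $V$ with $(Y,\deg)$ is multiplication by $b(e_x,\deg y)$. This is not the identity for $Y=(\mathbb R,\ y\mapsto f_y)$. Hence $V\notin\mathcal C'$.

Now let $Y$ be arbitrary and fix $y\in Y$. Let $t_1<\dots<t_r$ be the indices $t$ for which $f_t$ occurs in $\deg y$. The function $x\mapsto b(e_x,\deg y)$ is constant on each of
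$$(-\infty,t_1],\ (t_1,t_2],\ \dots,\ (t_{r-1},t_r],$$
and each of these intervals has $\chi_c=0$. It equals $1$ on the remaining open interval, which has $\chi_c=-1$. Its integral is therefore $-1$. Thus the partial trace over $V$ is
$$\operatorname{tr}_V(\mu_{Y,V})=d_V\,\mathrm{id}_Y.\tag{7.1}$$
By naturality, (7.1) holds for summands too. So $s_{YV}=d_Yd_V$ for all $Y\in\mathcal C$.

**Failure of Theorem 4(b).** The objects $\mathbf 1$ and $V$ have the same normalized row of the $S$-matrix, but $V\notin\mathcal C'$.

**Failure of Theorem 2(2).** By (7.1), the composite of $F\to V\otimes V^*$ with the trace is $d_V\varepsilon$. Hence $\operatorname{Ann}(V)\subseteq\ker\varepsilon=\operatorname{Ann}(\mathbf 1)$. But if $\mathbf 1$ were a summand of $V\otimes N$ with $N\in\mathcal C'$, then $V$ would lie in $\mathcal C'$.

**Failure of Theorem 2(1).** By (7.1), the morphism $\chi_{V^*}-d_Vu:\mathbf 1\to F$ lands in the right radical. Consider the projection $F\to F_{\mathcal C'}$ along the summands $X^*\otimes X$ with $X$ simple and not in $\mathcal C'$. It is left $F_{\mathcal C'}$-linear, so it sends $F^+_{\mathcal C'}F$ into $F^+_{\mathcal C'}$. But it sends our morphism to $-d_Vu$, which has nonzero counit. So the right radical is strictly larger than $F^+_{\mathcal C'}F$. ∎

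**Remaining questions.** The example has superexponential growth, where Coulembier and Sherman [CS] had already found algebras that violate classical structure theory. It also has a nontrivial Müger center. I do not know whether Theorem 2 holds for all braided tensor categories of moderate growth, or whether Theorem 4(a) holds without (H2).
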